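\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\nabla\cdot}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf\Large Optimal rates for the fast signal diffusion limit in every dimension, and blow-up for slow signals, in a competitive chemotaxis system}
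\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chemotaxis system of two competing prey and one predator for which Reisch, Tran and Yang justified the fast signal diffusion limit in the plane. Here the domain has any dimension $N$, and each signal is either elliptic or has a relaxation time at most $\eps$. First, for arbitrary positive coefficients and arbitrarily large data, solutions are global and bounded, uniformly in $t$ and $\eps$, once $\eps$ is small. Second, for Lipschitz initial densities the densities converge in $L^\infty(\Omega\times(0,T))$ at the rate $\eps$, whatever the size of the initial layer. The rate known before was $\eps^{(1/4)^-}$. For $C^{0,\theta}$ densities the rate is $\eps^{(1+\theta)/2}$. Third, these rates are optimal, and the convergence is in general not uniform in time. Finally, the smallness of $\eps$ cannot be dropped: in every smooth bounded domain of dimension $N\ge3$ there are coefficients and data for which the solution blows up in finite time, despite quadratic damping of all species.
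\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The prey--predator chemotaxis model}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain with smooth boundary. We consider two prey densities $u_1,u_2$, a predator density $u_3$, and the concentrations $v_1,v_2,v_3$ of the chemicals they release. The prey avoid the chemical of the predator, and the predator follows those of the prey:
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tu_i-d_i\Delta u_i-\chi_i\di(u_i\nabla v_3)&=f_i(u),&&i=1,2,\\
\partial_tu_3-d_3\Delta u_3+\textstyle\sum_{j=1}^2\chi_{3j}\di(u_3\nabla v_j)&=f_3(u),\\
\eps_j\partial_tv_j-\lambda_j\Delta v_j+\mu_jv_j&=u_j,&&j=1,2,3.
\end{aligned}\right.
\end{equation}
All unknowns satisfy homogeneous Neumann conditions. We prescribe $u_i(0)=u_{i0}$, and $v_j(0)=v_{j0}$ whenever $\eps_j>0$. The kinetics are
\begin{align*}
f_i(u)&=\alpha_iu_i(1-u_i-\beta_iu_{3-i})-\frac{m_iu_i}{\eta_i+u_i}u_3,\qquad i=1,2,\\
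f_3(u)&=\Big(\sum_{i=1}^2\frac{\gamma_im_iu_i}{\eta_i+u_i}-k\Big)u_3-lu_3^2 .
\end{align*}
The relaxation times $\eps_j$ are non-negative and all other coefficients are positive. We put $\eps=\max_j\eps_j$ and write $(u^\eps,v^\eps)$ for the solution. The solution for $\eps=0$ is denoted by $(u,v)$. This parabolic--elliptic model was studied in \cite{BOSV,ABOV}. The main system of Reisch, Tran and Yang \cite{RTY} is the case $\eps_1=\eps_2=0$, and the fully parabolic variant in their last section is the case $\eps_1=\eps_2=\eps_3$.

\subsection{Fast signal diffusion limit and earlier work}

The limit $\eps\to0$ has been justified for Keller--Segel systems with small data \cite{BB,Miz}, in scaling-critical spaces \cite{KO}, and conditionally on a uniform bound \cite{WWX}. Rates and initial layers for such systems were studied by Li and Xiang \cite{LX1,LX2}, by Bui, Huynh, Tang and Tran \cite{BHTT} for indirect signalling in dimension $N\le4$, and by de Andrade and Planas \cite{AP} for small data in $\R^N$.

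The closest work is \cite{RTY}, where $N=2$. Its authors prove global existence for every $\eps>0$ and convergence as $\eps\to0$. With $\eps_{\mathsf{in}}=\|\lambda_3\Delta v_{30}-\mu_3v_{30}+u_{30}\|_{L^2(\Omega)}$, their Theorem 2.3 gives
\begin{equation}\label{old}
\|u^\eps-u\|_{L^\infty(0,T;L^q(\Omega))}\le C_{q,T}\,\eps^{1/q}\big(\eps_{\mathsf{in}}^{2/q}+\eps^{1/q}\big),\qquad2\le q<\infty .
\end{equation}
For $(u_{30},v_{30})\in W^{2,4^+}\times W^{4,4^+}$ it gives the rate $\eps^{(1/4)^-}$ in $L^\infty(\Omega\times(0,T))$, and $\eps^{(1/2)^-}$ if $\eps_{\mathsf{in}}=0$. The $L^q$ rates in \cite{BHTT} have the same form as \eqref{old}.

\medskip
\noindent{\bf Higher dimensions}: With one prey, \eqref{sys} is an indirect pursuit--evasion system. For Lotka--Volterra kinetics and elliptic signals, Li, Tao and Winkler \cite{LTW} proved boundedness for $N\le3$. With parabolic signals and $N\ge3$, classical solutions are known under strong damping \cite{QK}, and weak solutions under any quadratic damping; see Tang, Zheng and Ke \cite{TZK} for the latter and for a survey. Blow-up despite logistic damping is known for the self-attracting Keller--Segel system \cite{Fue,LWZ,PPlog}. We know of no earlier proof of blow-up for an indirect pursuit--evasion system, in which no species is attracted by its own signal.

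\subsection{Main goal and organisation}

\noindent{\bf Main goal}: We determine the exact rate of the fast signal diffusion limit in every dimension. We also decide whether the convergence is uniform in time, and whether global existence for every $\eps>0$ persists for $N\ge3$. Both answers are negative.

\medskip
\noindent{\bf Organisation}: The results are stated in Section~\ref{s2}. Uniform bounds are proved in Section~\ref{s3}, and the rates and their optimality in Section~\ref{s4}. Section~\ref{s5} constructs a self-similar profile, from which Section~\ref{s6} obtains blow-up. Section~\ref{s7} lists what remains open. The heat kernel estimates that we use are in the appendix.

\medskip
\noindent{\bf Notations}: We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_q$ for the $L^q$ norm in space, and $A_j=-\lambda_j\Delta+\mu_j$ with Neumann conditions. Setting $\chi_{13}=-\chi_1$, $\chi_{23}=-\chi_2$ and $\chi_{ij}=0$ for the pairs not yet defined, the taxis term on the left of the $i$-th equation is $\sum_j\chi_{ij}\di(u_i\nabla v_j)$. In Sections \ref{s3} and \ref{s4}, constants depend on $\Omega$, the coefficients and the number $M$ below, but not on $t$ or the $\eps_j$.

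\section{Main results and key ideas}\label{s2}

We work with the same class of data as \cite{RTY}.

\begin{assumption}\label{ass}
The functions $u_{i0}\in C(\overline\Omega)$ and $v_{j0}\in C^2(\overline\Omega)$ are non-negative, their norms in these spaces are at most $M$, and $\nabla v_{j0}\cdot\nu=0$ on $\partial\Omega$.
\end{assumption}

If $\eps_j>0$, define the \emph{initial layer} by
\begin{equation}\label{layer}
\ell_j(t)=A_j^{-1}e^{-tA_j/\eps_j}g_j,\qquad g_j=A_jv_{j0}-u_{j0}.
\end{equation}
If $\eps_j=0$, put $\ell_j=g_j=0$. The size of the layer is measured by $\eps_{\mathsf{in},q}=\sum_j\|g_j\|_q$. Our first two results rest on the following observations.

\begin{itemize}
\item \emph{Splitting of the signals}: The operator $A_j^{-1}$ absorbs both derivatives in the equation for $u_j^\eps$. So $A_j^{-1}\partial_tu_j^\eps$ is bounded as soon as the densities are, and then $v_j^\eps=A_j^{-1}u_j^\eps+\ell_j+O(\eps)$ in $W^{1,\infty}(\Omega)$.
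\item \emph{Sign structure}: For the elliptic parts $A_j^{-1}u_j^\eps$, repulsion has a good sign, as in \cite{LTW}. This gives an $L^p$ estimate in any dimension, and it survives bounded perturbations of the drifts.
\end{itemize}

\begin{theorem}[Global existence and uniform bounds]\label{T1}
Let $N\ge1$ and $M>0$. There are $\eps_0\in(0,1]$ and $C>0$ such that, under Assumption~\ref{ass} and for $0\le\eps\le\eps_0$, system \eqref{sys} has a unique global classical solution, and
\[
\sup_{t\ge0}\big(\|u^\eps(t)\|_\infty+\|v^\eps(t)\|_{W^{1,\infty}(\Omega)}\big)\le C .
\]
\end{theorem}

The layer acts for a time of order $\eps$. We keep its contribution as a separate term in Duhamel's formula, where it enters through its $L^1$ norm in time. Energy methods see its $L^2$ norm, which is of order $\sqrt\eps$.

\begin{theorem}[Convergence rates and the initial layer]\label{T2}
In the setting of Theorem~\ref{T1}, let $0\le\theta\le1$ and $\|u_{i0}\|_{C^{0,\theta}(\overline\Omega)}\le M$; for $\theta=0$ this is no further assumption. There are $C,\omega>0$ such that, for $0<\eps\le\eps_0$, $t\ge0$ and $1\le q\le\infty$,
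\begin{equation}\label{rate}
\|u^\eps(t)-u(t)\|_q+\|v^\eps(t)-v(t)-\ell(t)\|_{W^{1,q}(\Omega)}
\le C\eps\Big(e^{\omega t}+\frac{\eps_{\mathsf{in},q}}{(t+\eps)^{(1-\theta)/2}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
For $q=\infty$ we obtain $\|u^\eps-u\|_{L^\infty(Q_T)}\le C_T(\eps+\eps_{\mathsf{in},\infty}\,\eps^{(1+\theta)/2})$. Thus the rate is $\eps$ for all Lipschitz densities, and for continuous densities without a layer. On $\Omega\times(t_0,T)$ with $t_0>0$ it is $\eps$ for all data. For $\theta=0$ and $q=2$, \eqref{rate} contains the case $q=2$ of \eqref{old}.
\end{remark}

None of the three features of \eqref{rate} can be improved.

\begin{theorem}[Optimality]\label{T3}
Let $\eps_3=\eps$ and $T>0$.
\begin{itemize}
\item[a)] If $u_{10}\not\equiv0$ and $\nabla\partial_tu_3\not\equiv0$ in $Q_T$, then $\liminf_{\eps\to0}\eps^{-1}\|u^\eps-u\|_{L^1(Q_T)}>0$.
\item[b)] For each $\theta\in(0,1)$ there are data with $u_{i0}\in C^{0,\theta}(\overline\Omega)$ and $c>0$ such that $\|u^\eps-u\|_{L^\infty(Q_T)}\ge c\,\eps^{(1+\theta)/2}$ for all small $\eps$.
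\item[c)] There are coefficients, smooth data and $c,\omega_0>0$ such that, for all small $\eps$,
\[
\|u^\eps(t)-u(t)\|_\infty\ge c\,\eps e^{\omega_0t}\qquad\text{for }\eps\le t\le\omega_0^{-1}\log(c/\eps).
\]
In particular, $u^\eps$ does not converge to $u$ in $L^\infty(\Omega\times(0,\infty))$.
\end{itemize}
\end{theorem}

For $N=2$ and $\eps_1=\eps_2=0$, solutions are global for every $\eps>0$ by \cite[Theorem 2.1]{RTY}. Our last result shows that this fails in all higher dimensions. Its proof has two parts.

\begin{itemize}
\item \emph{A collapsing shell}: A thin spherical shell of prey draws a front of predators inward. If the predators' signal is slow, they leave a trail behind them, and its gradient pushes the prey further inward. We construct an exactly self-similar solution of this kind by Schauder's theorem.
\item \emph{Transfer to $\Omega$}: The linearisation at this solution has finitely many unstable directions. We remove them by adjusting the data, and then restore the boundary and the lower-order terms by a contraction argument.
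\end{itemize}

\begin{theorem}[Blow-up for a slow signal]\label{T4}
Let $N\ge3$, $\eps_1=\eps_2=0$ and $\lambda_1=\lambda_3=1$. There are positive values of $d_1=d_3$, $\chi_1$, $\chi_{31}$, $\alpha_1$, $l$ and $\eps_3$ with the following property. For every smooth bounded domain $\Omega\subset\R^N$, every $x_0\in\Omega$ and all positive values of the other coefficients, there are data satisfying Assumption~\ref{ass} whose solution blows up at a finite time $T$. More precisely, as $t\nearrow T$,
\[
(T-t)\,(u_1^\eps,u_3^\eps)\big(x_0+\sqrt{T-t}\,y,\,t\big)\longrightarrow(U,W)(y)
\]
locally uniformly in $y\in\R^N$, where $U$ and $W$ are positive radial functions.
\end{theorem}

By Theorem~\ref{T1}, the same data give a global bounded solution when $\eps_3$ is small and the other coefficients are unchanged. So the singularity is caused by the delay of the signal.

\section{Global existence and uniform bounds}\label{s3}

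The usual contraction argument for Duhamel's formula, parabolic regularity and the maximum principle (see e.g.\ \cite{Win}) give a non-negative classical solution on a maximal interval $[0,T_{\max})$. It is unique among locally bounded mild solutions, and $\|u^\eps(t)\|_\infty$ is unbounded if $T_{\max}<\infty$. With $\mu=\min_j\mu_j$, \eqref{layer} and \eqref{A3} give
\begin{equation}\label{lbound}
\|\ell_j(t)\|_{W^{1,q}(\Omega)}+\|\Delta\ell_j(t)\|_q\le Ce^{-\mu t/\eps}\|g_j\|_q,\qquad1\le q\le\infty .
\end{equation}

\subsection{Splitting of the signals}

\begin{lemma}\label{Lsplit}
Suppose that $\|u^\eps(t)\|_\infty\le R$ on $[0,T)$, and let $h_j^\eps=A_j^{-1}\partial_tu_j^\eps$. Then
\begin{equation}\label{split}
v_j^\eps=A_j^{-1}u_j^\eps+\ell_j+\rho_j,\qquad\rho_j(t)=-\int_0^te^{-(t-s)A_j/\eps_j}h_j^\eps(s)\,ds,
\end{equation}
with $\rho_j=0$ if $\eps_j=0$. Moreover $\|h_j^\eps\|_\infty\le C_R$ and $\|\rho_j\|_{W^{1,\infty}(\Omega)}\le C_R\,\eps$ on $(0,T)$, where $C_R$ does not depend on $T$.
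\end{lemma}

\begin{proof}
If $\eps_j>0$, then
$v_j^\eps(t)=A_j^{-1}e^{-tA_j/\eps_j}A_jv_{j0}+\eps_j^{-1}\int_0^te^{-(t-s)A_j/\eps_j}u_j^\eps\,ds$.
By \eqref{A2} and \eqref{A3}, $\|\nabla v_j^\eps\|_\infty\le C(1+R)$, and this also holds if $\eps_j=0$. The equation for $u_j^\eps$ gives
\begin{equation}\label{hj}
h_j^\eps=\frac{d_j}{\lambda_j}\big(\mu_jA_j^{-1}u_j^\eps-u_j^\eps\big)-\sum_i\chi_{ji}A_j^{-1}\di(u_j^\eps\nabla v_i^\eps)+A_j^{-1}f_j(u^\eps).
\end{equation}
Hence $\|h_j^\eps\|_\infty\le C_R$ by \eqref{A3}. The function $w=v_j^\eps-A_j^{-1}u_j^\eps$ solves $\eps_j\partial_tw+A_jw=-\eps_jh_j^\eps$ with $w(0)=A_j^{-1}g_j$, which is \eqref{split}. Finally,
\[
\|\rho_j(t)\|_{W^{1,\infty}(\Omega)}\le C_R\int_0^t\big(1+(s/\eps_j)^{-1/2}\big)e^{-\mu s/\eps_j}\,ds\le C_R\,\eps_j.\qedhere
\]
\end{proof}

\subsection{Energy estimate and smoothing effect}

\begin{lemma}\label{Lapr}
If $\|\nabla(\ell_j+\rho_j)\|_\infty\le B$ on $[0,T)$ for all $j$, then $\|u^\eps\|_\infty\le K$ on $[0,T)$, where $K$ depends on $M$ and $B$ but not on $T$ or the $\eps_j$.
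\end{lemma}

\begin{proof}
We omit the superscript $\eps$ and let constants depend on $B$. Since $f_i\le Cu_i-cu_i^2$, integration over $\Omega$ gives $\|u_i\|_1\le C$. Let $p=N+1$. We test the $i$-th equation by $u_i^{p-1}$ and insert \eqref{split}. The terms containing $\nabla(\ell_j+\rho_j)$ are bounded by the dissipation plus $C\int_\Omega u_i^p$. Since $\lambda_j\Delta A_j^{-1}u_j=\mu_jA_j^{-1}u_j-u_j$, the other taxis terms satisfy
\begin{align*}
\chi_i\frac{p-1}p\int_\Omega u_i^p\,\Delta A_3^{-1}u_3&\le C\int_\Omega u_i^p\,A_3^{-1}u_3,&&i=1,2,\\
-\chi_{3j}\frac{p-1}p\int_\Omega u_3^p\,\Delta A_j^{-1}u_j&\le C\int_\Omega u_3^p\,u_j,&&j=1,2.
\end{align*}
By Young's inequality there are $c_1,C_1>0$ with
\begin{align*}
\frac d{dt}\int_\Omega(u_1^p+u_2^p)+c_1\int_\Omega(u_1^{p+1}+u_2^{p+1})&\le C_1\int_\Omega(A_3^{-1}u_3)^{p+1}+C,\\
\frac d{dt}\int_\Omega u_3^p+c_1\int_\Omega u_3^{p+1}&\le C_1\int_\Omega(u_1^{p+1}+u_2^{p+1})+C.
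\end{align*}
Let $\vartheta=c_1/(2C_1)$. By \eqref{A3}, Ehrling's lemma and the $L^1$ bound,
\[
C_1\int_\Omega(A_3^{-1}u_3)^{p+1}\le\frac{\vartheta c_1}2\int_\Omega u_3^{p+1}+C.
\]
So $E=\int_\Omega(u_1^p+u_2^p+\vartheta u_3^p)$ satisfies $E'+E\le C$. Thus $\|u\|_p\le C$, and $\|\nabla v_j\|_\infty\le C$ by \eqref{split} and \eqref{A3}. Duhamel's formula from the time $\max\{0,t-1\}$, together with $f_i\le Cu_i$ and \eqref{A2}, now gives
\[
\|u_i(t)\|_\infty\le C+C\int_0^1s^{-\frac12-\frac N{2p}}\,ds\le K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{lbound} we can fix $B$, depending on $M$, with $\|\nabla\ell_j\|_\infty\le B-1$. Take $K$ from Lemma~\ref{Lapr}, put $R=K+3M+1$, and let $\eps_0=\min\{1,1/C_R\}$. As long as $\|u^\eps\|_\infty\le R$, Lemma~\ref{Lsplit} gives $\|\nabla(\ell_j+\rho_j)\|_\infty\le B$, and therefore $\|u^\eps\|_\infty\le K<R$. By continuity this bound holds on $[0,T_{\max})$, so $T_{\max}=\infty$. The bound for $v^\eps$ follows from \eqref{split}.
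\end{proof}

\section{Convergence rates and their optimality}\label{s4}

Let $\widehat u=u^\eps-u$. By Theorem~\ref{T1} and Lemma~\ref{Lsplit}, for all $t\ge0$,
\begin{equation}\label{vdiff}
v_j^\eps-v_j=A_j^{-1}\widehat u_j+\ell_j+\rho_j,\qquad\|\rho_j(t)\|_{W^{1,\infty}(\Omega)}\le C\eps .
\end{equation}

\subsection{Contribution of the initial layer}

Define
\[
I_i(t)=-\sum_j\chi_{ij}\int_0^te^{d_i(t-s)\Delta}\di\big(u_i^\eps\nabla\ell_j\big)(s)\,ds .
\]

\begin{lemma}\label{LI}
Under the assumptions of Theorem~\ref{T2}, $\|I_i(t)\|_q\le C\eps\,\eps_{\mathsf{in},q}(t+\eps)^{-(1-\theta)/2}$.
\end{lemma}

\begin{proof}
Splitting the integral at $t/2$ when $t\ge\eps$, we find
\begin{equation}\label{int}
\int_0^t(t-s)^{-1/2}e^{-\mu s/\eps}\,ds\le C\eps(t+\eps)^{-1/2}.
\end{equation}
With \eqref{lbound} and \eqref{A2}, this proves the lemma for $t\ge1$. Let $t\le1$ and $\delta=\sqrt{t+\eps}$. By extension and mollification there is $\phi$ with $\|u_{i0}-\phi\|_\infty\le C\delta^\theta$ and $\|\phi\|_{W^{1,\infty}(\Omega)}\le C\delta^{\theta-1}$. Since $\partial_se^{s\Delta}\phi=e^{s\Delta}\di\nabla\phi$, \eqref{A2} gives $\|e^{s\Delta}\phi-\phi\|_\infty\le C\sqrt s\,\delta^{\theta-1}$. Duhamel's formula gives $\|u_i^\eps(s)-e^{d_is\Delta}u_{i0}\|_\infty\le C\sqrt s$. Hence
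\begin{equation}\label{hold}
\|u_i^\eps(s)-\phi\|_\infty\le C\delta^\theta\qquad\text{for }0\le s\le t .
\end{equation}
We write $u_i^\eps=(u_i^\eps-\phi)+\phi$ in $I_i$. By \eqref{int} and \eqref{hold}, the first part contributes at most $C\eps\,\eps_{\mathsf{in},q}\delta^{\theta-1}$. In the second part $\nabla\ell_j\cdot\nu=0$, so the semigroup acts on the function $\nabla\phi\cdot\nabla\ell_j+\phi\Delta\ell_j$. Its $L^q$ norm is at most $C\delta^{\theta-1}e^{-\mu s/\eps}\|g_j\|_q$, and integration in $s$ gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{vdiff},
\[
u_i^\eps\nabla v_j^\eps-u_i\nabla v_j=u_i^\eps\nabla\ell_j+\widehat u_i\nabla v_j+u_i^\eps\nabla\big(A_j^{-1}\widehat u_j+\rho_j\big).
\]
The last two terms are bounded by $C(\|\widehat u\|_\infty+\eps)$, and $\|f(u^\eps)-f(u)\|_\infty\le C\|\widehat u\|_\infty$. Let $b(t)=\|\widehat u(t)-I(t)\|_\infty$. Lemma~\ref{LI} with $\theta=0$ gives $\|\widehat u(s)\|_\infty\le b(s)+C\eps s^{-1/2}$. So
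\begin{align*}
b(t)&\le C\int_0^t\big(1+(t-s)^{-1/2}\big)\big(b(s)+\eps+\eps s^{-1/2}\big)\,ds\\
&\le C\eps(1+t)+C\int_0^t\big(1+(t-s)^{-1/2}\big)b(s)\,ds .
\end{align*}
Choose $\omega\ge1$ with $C\int_0^\infty(1+s^{-1/2})e^{-\omega s}ds\le\frac12$. Multiplying by $e^{-\omega t}$ and taking suprema yields $b(t)\le C\eps e^{\omega t}$. Lemma~\ref{LI}, \eqref{vdiff} and \eqref{A3} now give \eqref{rate}.
\end{proof}

\subsection{Lower bounds}

Let $\varphi$ be smooth, compactly supported in $t\in(0,T)$, and satisfy the Neumann condition. Subtracting the equations for the first prey gives
\begin{multline}\label{weak}
\chi_1\iint_{Q_T}u_1\nabla(\ell_3+\rho_3)\cdot\nabla\varphi
=\iint_{Q_T}\widehat u_1(\partial_t\varphi+d_1\Delta\varphi)+\iint_{Q_T}\big(f_1(u^\eps)-f_1(u)\big)\varphi\\
-\chi_1\iint_{Q_T}\big(\widehat u_1\nabla v_3^\eps+u_1\nabla A_3^{-1}\widehat u_3\big)\cdot\nabla\varphi .
\end{multline}

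\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Part a.} Suppose that $\|\widehat u\|_{L^1(Q_T)}=o(\eps)$ along a sequence $\eps\to0$. Then the right-hand side of \eqref{weak} is $o(\eps)$, and $\ell_3$ is exponentially small on the support of $\varphi$. By \eqref{hj} and Theorem~\ref{T2}, $h_3^\eps$ converges to $h_3=A_3^{-1}\partial_tu_3$ uniformly on $\overline\Omega\times[t_0,T]$ for every $t_0>0$. The substitution $s=t-\eps s'$ in \eqref{split} shows that $\eps^{-1}\nabla\rho_3\to-\nabla A_3^{-1}h_3$ pointwise and boundedly. Hence
\[
\iint_{Q_T}u_1\nabla A_3^{-1}h_3\cdot\nabla\varphi=0 .
\]
By density this extends to $\varphi\in L^2(0,T;H^1(\Omega))$, and we take $\varphi=A_3^{-1}h_3$. Since $u_1>0$ in $Q_T$, the function $A_3^{-2}\partial_tu_3$ does not depend on $x$. Neither does $\partial_tu_3$, a contradiction.

\medskip
\emph{Part b.} We may assume $0\in\Omega$. Let $u_{20},u_{30}$ be constants, and choose $u_{10}=1+\operatorname{sgn}(x_1)|x_1|^\theta$ and $v_{30}=1+x_1$ near $0$. The argument for \eqref{hold} with $\delta=\sqrt t$, and \eqref{A2}, give
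\[
\|u_1(t)-u_{10}\|_\infty\le Ct^{\theta/2},\qquad\|\nabla\ell_3(t)-\nabla v_{30}\|_\infty\le C\sqrt{t/\eps}.
\]
Take $\varphi=\varphi_0(x/\sqrt\eps)\,\varphi_1(t/(\tau\eps))$, where $\varphi_0\in C_c^\infty(\R^N)$ and $\varphi_1\in C_c^\infty(0,1)$ are non-negative with integral one, and $\tau\in(0,1)$. Then
\[
\iint_{Q_T}(u_1-1)\nabla\ell_3\cdot\nabla\varphi=\tau\eps^{\frac{N+1+\theta}2}\Big(-\theta\int_{\R^N}|y_1|^{\theta-1}\varphi_0\,dy+O(\tau^{\theta/2})\Big).
\]
We fix $\tau$ so small that the bracket stays away from zero. The rest of the left-hand side of \eqref{weak} is $O(\eps^{N/2+1})$, because $\iint\nabla\ell_3\cdot\nabla\varphi=-\iint\varphi\Delta\ell_3$ and $\nabla\rho_3=O(\eps)$. The right-hand side is at most $C\eps^{N/2}\|\widehat u\|_{L^\infty(Q_T)}$. Since $\theta<1$, the claim follows.

\medskip
\emph{Part c.} Let $\phi$ be a Neumann eigenfunction, $-\Delta\phi=\lambda\phi$ with $\lambda>0$. Choose
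\[
d_1=d_2=1,\qquad\alpha_1=\alpha_2=8\lambda,\qquad\beta_1=\beta_2=3,\qquad\chi_1\ne\chi_2,
\]
and the data $u_0=(\frac14,\frac14,0)$, $v_{30}=\|\phi\|_\infty+\phi$. Then $u\equiv u_0$, $u_3^\eps\equiv0$ and $\nabla v_3^\eps=e^{-bt/\eps}\nabla\phi$, where $b=\mu_3+\lambda_3\lambda$. The Jacobian $\mathsf J$ of $(f_1,f_2)$ at $u_0$ is symmetric. It has the eigenvalue $4\lambda$ on $(1,-1)$ and $-8\lambda$ on $(1,1)$. For $i=1,2$,
\[
\partial_t\widehat u_i=\Delta\widehat u_i+(\mathsf J\widehat u)_i-\tfrac14\lambda\chi_ie^{-bt/\eps}\phi+\chi_i\di(\widehat u_i\nabla v_3^\eps)+O(|\widehat u|^2).
\]
Let $Y$ solve this system without its last two terms, with $Y(0)=0$. Its components are explicit multiples of $\phi$. We have $\|Y(t)\|_\infty\le C_0\eps e^{3\lambda t}$, and $\|Y(t)\|_\infty\ge c_1\eps e^{3\lambda t}$ for $t\ge\eps$ because $\chi_1\ne\chi_2$. The semigroup generated by $\Delta+\mathsf J$ grows like $e^{4\lambda t}$. Thus, as long as $\|\widehat u\|_\infty\le2C_0\eps e^{3\lambda t}$ and $\eps e^{3\lambda t}\le c\le1$, Duhamel's formula and \eqref{int} give
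\[
\|\widehat u(t)-Y(t)\|_\infty\le C\eps^{3/2}e^{4\lambda t}+C\eps^2e^{6\lambda t}\le C(\eps^{1/6}+c)\,\eps e^{3\lambda t}.
\]
For small $c$ and $\eps$, a continuity argument shows that this holds until $\eps e^{3\lambda t}=c$. This proves the claim with $\omega_0=3\lambda$.
\end{proof}

\section{A self-similar profile}\label{s5}

From now on $N\ge3$. We write $N_*=N/2-1>0$ and $\cN=\nabla(-\Delta)^{-1}$ on $\R^N$.

\begin{theorem}\label{Tprof}
There are $d,\kappa,\xi,a_1,a_3,c_*>0$ and smooth radial functions $U>0$, $W>0$ and $Z$ on $\R^N$ such that
\begin{equation}\label{prof}
\left\{\begin{aligned}
d\Delta U+\tfrac14\di(U\nabla Z)-\tfrac12y\cdot\nabla U-U&=a_1U^2,\\
d\Delta W-\xi\di(W\cN U)-\tfrac12y\cdot\nabla W-W&=a_3W^2,\\
\kappa^{-1}\Delta Z-\tfrac12y\cdot\nabla Z&=c_*-W,
\end{aligned}\right.
\end{equation}
with $U+W\le C(1+|y|)^{-3/2}$ and $|\nabla Z|\le C(1+|y|)^{-1}$.
\end{theorem}

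\subsection{A radial logistic equation}

Let $0<d\le\frac14$ and $r=|y|$. Let $p\in C^1([0,\infty))$ satisfy $p(0)=0$, and assume that $p$ and $Dp=p'+(N-1)p/r$ are bounded. Put
\[
\Phi(r)=\int_0^r\Big(\frac{\bar r}2-p(\bar r)\Big)d\bar r,\qquad\varpi=r^{N-1}e^{-\Phi/d}.
\]
On radial functions, the operator $\cL_pF=d\Delta F+\di(Fp\,y/r)-\frac12y\cdot\nabla F-F$ has the two forms
\begin{equation}\label{forms}
\cL_pF=d\varpi^{-1}(\varpi F')'+(Dp-1)F=r^{1-N}\big(r^{N-1}(dF'-\Phi'F)\big)'+N_*F .
\end{equation}

\begin{lemma}\label{Llog}
Assume that, for some $R>0$,
\begin{equation}\label{trap}
\int_R^{R+d}e^{\Phi/d}r^{N-1}dr<N_*d\int_0^Re^{\Phi/d}r^{N-1}dr .
\end{equation}
Then $\cL_pF=F^2$ has a unique bounded positive radial solution, and $F\le\sup Dp$. It depends continuously in $C^2_{\rm loc}$ on $p$, under bounded and locally uniform convergence of $p$ and $Dp$. Moreover:
\begin{itemize}
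\item[a)] Let $\mathcal I=(0,r_0)$ with the sign $+$, or $\mathcal I=(r_0,\infty)$ with the sign $-$. If $Dp\le1$ on $\mathcal I$, then $\pm F'\ge0$ on $\mathcal I$. If
\begin{equation}\label{cond}
Dp\le\frac12+\frac{(\Phi')^2}{Nd}\quad\text{on }\mathcal I,
\end{equation}
then $\pm(dF'/F-\Phi'/N)\ge0$ on $\mathcal I$.
\item[b)] If $Dp\le\frac18$ and $p\ge-r/20$ on $(2,\infty)$, then $r^{3/2}F$ is non-increasing and $|F'|\le C_1F/r$ there. The constant $C_1$ depends only on $N$, $d$ and the bounds for $p$ and $Dp$.
\item[c)] We have $dF'=\Phi'F-r^{1-N}J$ with $J(r)=\int_0^r(N_*F-F^2)\bar r^{N-1}d\bar r$. If $F'(2)\le0$ and $p(2)\le1$, then $|J|\le N_*\int_0^2F\bar r^{N-1}d\bar r$ on $[0,2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Writing $F=e^{\Phi/d}\Psi$, the largest Dirichlet eigenvalue of $\cL_p$ on $B_{R+d}$ is the supremum of
\[
\int e^{\Phi/d}\big(N_*\Psi^2-d|\nabla\Psi|^2\big)\Big/\int e^{\Phi/d}\Psi^2 .
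\]
Taking $\Psi=1$ on $B_R$ and affine in $r$ on $[R,R+d]$, we see from \eqref{trap} that it is positive. So a small multiple of the eigenfunction, extended by zero, is a subsolution. The constant $\sup Dp$ is a supersolution. This gives existence.

For a bounded solution, $(\varpi F')'$ is integrable, and the limit of $\varpi F'$ at infinity must be zero. Thus
\begin{equation}\label{tail}
d\varpi(r)F'(r)=-\int_r^\infty(F+1-Dp)F\varpi\,d\bar r .
\end{equation}
Suppose that $F_1,F_2$ are two solutions with $F_1(0)>F_2(0)$. The function $\varpi(F_1'F_2-F_1F_2')$ vanishes at $0$ and has derivative $d^{-1}\varpi F_1F_2(F_1-F_2)$. So it is positive and increasing, and $F_1/F_2$ is increasing, for all $r>0$. But it tends to zero by \eqref{tail}, a contradiction. If $F_1(0)=F_2(0)$, the solutions coincide by uniqueness for the radial initial value problem. Continuous dependence follows from uniqueness and compactness, since the subsolutions above converge and so exclude the limit zero.

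If $\Psi>0$ and $\cL_p\Psi\le0$ on $\mathcal I$, then $\varpi(F'\Psi-F\Psi')$ is non-decreasing on $\mathcal I$. For the choices of $\Psi$ below it vanishes at the endpoint $0$ or $\infty$ of $\mathcal I$, by \eqref{tail}. Hence $\pm(F/\Psi)'\ge0$. For a) we take $\Psi=1$ and $\Psi=e^{\Phi/(Nd)}$, for which
\[
\frac{\cL_p\Psi}\Psi=-\frac12+\Big(1-\frac1N\Big)\Big(Dp-\frac{(\Phi')^2}{Nd}\Big).
\]
For b) we take $\Psi=r^{-3/2}$, for which $\cL_p\Psi/\Psi\le\frac{3d}{16}+\frac34+\frac3{40}+\frac18-1\le0$. The bound for $F'$ follows from \eqref{tail} and $\int_r^\infty\varpi\le C\varpi(r)/r$.

The identity in c) is the second form in \eqref{forms}. The assumptions give $J(2)\ge0$. So both $\int_0^rN_*F\bar r^{N-1}$ and $\int_0^rF^2\bar r^{N-1}$ lie between $0$ and $N_*\int_0^2F\bar r^{N-1}$ for $r\le2$.
\end{proof}

\subsection{Feedback from prey to predator}

We use the layer variable $s=(r-1)/d$, so that $F_s=dF'$. The symbols $F(1)$, $m(2)$, and so on, always refer to values of $r$. Set
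\[
c_0=10^{-4},\qquad a=\frac{c_0}{8N},\qquad\eta=d^{1/4},\qquad X=d^{-1/8},\qquad\xi=\frac12+\eta .
\]
We choose $L$ large, then $d$ small, then $\Lambda$ large, and finally $\kappa$ large. In this section $c$ and $C$ depend only on $N$, unless stated otherwise. The symbols $O(\cdot)$ and $o(1)$ refer to $d\to0$. They may depend on $L$, but not on $\Lambda$, $\kappa$ or the function $\sigma$ below.

Let $\cK$ be the set of functions $\sigma\ge0$ on $[0,\infty)$ with Lipschitz constant at most $\Lambda$ such that, with $m(r)=\int_0^r\sigma\bar r^{N-1}d\bar r$,
\begin{equation}\label{class}
m(2)=1,\qquad1-m(1+d)\ge c_0,\qquad\sigma\le\frac6de^{-a|s|}+d(1+r)^{-3/2}.
\end{equation}
This set is convex and compact in the uniform norm. For $\Lambda\ge2d^{-2}$ it contains a tent function supported in $0\le s\le2$. For $\sigma\in\cK$,
\begin{equation}\label{mass}
m\le Ce^{as}+Cd\quad(r\le1),\qquad0\le1-m\le Ce^{-as}+Cd\quad(1\le r\le2),
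\end{equation}
and $\sigma\le2d$ for $|s|\ge X$. Define
\begin{equation}\label{bars}
\overline W(s)=\exp\Big(\frac12\int_0^s(1-m)\,ds'\Big),\qquad\overline U(s)=\exp\Big(\frac12\int_0^s(1-\overline W)\,ds'\Big),\qquad-L\le s\le X .
\end{equation}
Then $\overline W$ is non-decreasing, $\overline W\le C$, and
\begin{equation}\label{Wbar}
\overline W\le e^{c_0s/2}\quad(s\le0),\qquad\overline W\le e^{s/2}\quad(s\ge0),\qquad\overline W\ge1+\frac{c_0}2\quad(s\ge1).
\end{equation}
We shall verify \eqref{trap} twice in the following way. If $|\Phi'|\le C$ on $[\frac12,2]$ and $\Phi(R)\le\Phi(1)-cdX$ for some $R\in(1,\frac32)$, then the left-hand side is at most $Cde^{-cX}e^{\Phi(1)/d}$. The right-hand side is at least $cd^2e^{\Phi(1)/d}$, so \eqref{trap} holds for small $d$.

\begin{lemma}\label{LW}
For $\sigma\in\cK$, the drift $p_3=\xi mr^{1-N}$ satisfies \eqref{trap}. Let $F$ be the solution given by Lemma~\ref{Llog}, $W=F/F(1)$ and $R=1+\eta/(2N)$. Then:
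\begin{itemize}
\item[a)] On $[0,\frac12]$, $W\le e^{-c/d}$ and $0\le dW'\le rW$.
\item[b)] On $[\frac12,1-Ld]$, $0\le dW'\le W+o(1)$.
\item[c)] For $-L\le s\le X$, $W=\overline W+o(1)$ and $W_s=\overline W_s+o(1)$.
\item[d)] On $[1+dX,R]$, $dW'\le-\eta W/(2N)$. On $[R,\infty)$, $W'\le0$ and $W\le e^{-c/\sqrt d}$.
\end{itemize}
The conclusions of Lemma~\ref{Llog} b) also hold.
\end{lemma}

\begin{proof}
Here $Dp_3=\xi\sigma$ and $\Phi'=r/2-\xi mr^{1-N}$. On $[1+dX,R]$, \eqref{mass} gives
\[
\Phi'\le-\eta+\frac N2(r-1)+O(\eta^2)\le-\frac\eta2 .
\]
Hence $\Phi(R)\le\Phi(1)+CdX-c\eta^2$, and \eqref{trap} holds.

For $|s|\ge X$ we have $Dp_3\le2d$. On $[\frac12,1-Ld]$ we have $\Phi'\ge\frac18$ and $d\,Dp_3\le1/(64N)$ if $L$ is large. So \eqref{cond} holds on $(0,1-Ld)$ and on $(1+dX,\infty)$. By Lemma~\ref{Llog} a), $F$ is non-decreasing on the first interval and non-increasing on the second, and
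\[
F_s\ge\frac F{8N}\quad\text{on }[\tfrac12,1-Ld],\qquad F_s\le-\frac{\eta F}{2N}\quad\text{on }[1+dX,R].
\]
Thus the maximum of $F$ is attained in $-L\le s\le X$. Also $F\le e^{-c/d}\|F\|_\infty$ on $[0,\frac12]$ and $F\le e^{-c/\sqrt d}\|F\|_\infty$ on $[R,\infty)$. It follows that
\[
\int_0^2Fr^{N-1}dr=O(dX+d/\eta)\|F\|_\infty=O(d^{3/4})\|F\|_\infty .
\]
By Lemma~\ref{Llog} c),
\begin{equation}\label{gibbs}
F_s=\Phi'F+O(d^{3/4})\|F\|_\infty\qquad\text{on }[\tfrac12,2].
\end{equation}
For $-L\le s\le X$ we have $\Phi'=\frac12(1-m)+O(\eta)$ and $e^{-L/2}\le\overline W\le C$. Therefore $(F/\overline W)_s=O(\eta)\|F\|_\infty$, and
\[
F=F(1)\overline W+O(\eta X)\|F\|_\infty .
\]
Since $\eta X\to0$, we get $\|F\|_\infty\le CF(1)$. Now b), c) and d) follow, using \eqref{gibbs}. On $[0,\frac12]$ we have $F\le(C/d)e^{-c/d}\le N_*$. So $J\ge0$ and $dF'\le\Phi'F\le rF$ there, which completes a). Lemma~\ref{Llog} b) applies because $p_3\ge0$.
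\end{proof}

\subsection{Feedback from predator to prey}

Let $P_t$ be the Ornstein--Uhlenbeck semigroup generated by $\kappa^{-1}\Delta-\frac12y\cdot\nabla$. With a standard Gaussian vector $\Gamma$,
\[
P_tW(y)=\mathbb E\,W\big(e^{-t/2}y+\sqrt{2(1-e^{-t})/\kappa}\;\Gamma\big).
\]
Let $c_*=\mathbb E\,W(\sqrt{2/\kappa}\,\Gamma)$ and $Z=\int_0^\infty(P_tW-c_*)\,dt$. The integral converges since $W$ is Lipschitz. The function $Z$ is radial and solves the last equation in \eqref{prof}, and
\begin{equation}\label{mehler}
\nabla Z=\int_0^\infty e^{-t/2}P_t\nabla W\,dt,\qquad\Delta Z=\int_0^\infty e^{-t}P_t\Delta W\,dt .
\end{equation}
By Lemma~\ref{Llog} b) and the equation for $W$, we have $|\nabla W|\le C_d(1+r)^{-5/2}$ and $|\Delta W|\le C_d(1+r)^{-3/2}$, uniformly on $\cK$. Hence $\sigma\mapsto(\nabla W,\Delta W)$ is continuous for the uniform norms. Since $\cK$ is compact, its image is a uniformly equicontinuous family. So we may let $\kappa\to\infty$ in \eqref{mehler}, uniformly in $y$ and $\sigma$. As $\int_0^\infty e^{-t/2}W'(e^{-t/2}r)\,dt=2(W-W(0))/r$, we can fix $\kappa$ so large that
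\begin{equation}\label{p1}
p_1:=\frac{Z'}4\quad\text{satisfies}\quad|p_1-p_\infty|+|Dp_1-Dp_\infty|\le d,\qquad p_\infty:=\frac{W-W(0)}{2r}.
\end{equation}
Note that
\begin{equation}\label{Dp}
Dp_\infty=\frac{W'}{2r}+(N-2)\frac{W-W(0)}{2r^2}.
\end{equation}

\begin{lemma}\label{LU}
The drift $p_1$ satisfies \eqref{trap}. If $F$ is the solution given by Lemma~\ref{Llog}, then $\mathcal T\sigma:=F/\int_0^2Fr^{N-1}dr$ belongs to $\cK$.
\end{lemma}

\begin{proof}
\emph{Step 1: the drift.} Now $\Phi'=r/2-p_1$. Lemma~\ref{LW}, \eqref{mass}, \eqref{Wbar}, \eqref{p1} and \eqref{Dp} give the following, for large $L$ and small $d$.
\begin{itemize}
\item On $[0,\frac12]$, $Dp_1\le Cd^{-1}e^{-c/d}+d\le\frac18$.
\item On $[\frac12,1-Ld]$, $W\le e^{-c_0L/2}+o(1)$. So $\Phi'\ge\frac18$ and $d\,Dp_1\le W+o(1)\le1/(64N)$.
\item For $-L\le s\le X$, $\Phi'=\frac12(1-\overline W)+o(1)$. In particular $\Phi'\le-c_0/5$ for $1\le s\le X$.
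\item For $L\le s\le X$, $d\,Dp_1=\frac12\overline W_s+o(1)\le Ce^{-aL}+o(1)\le c_0^2/(25N)$.
\item For $s\ge X$, $Dp_1\le\frac18$. Indeed, $Dp_\infty\le0$ up to $r=1+\eta/(2N)$, because $W'/W\le-\eta/(2Nd)$ there. Beyond this point $W'\le0$ and $W$ is exponentially small. Also $|p_1|\le2d$ for $r\ge2$.
\end{itemize}
The third item gives \eqref{trap} with $R=1+dX$. The list also shows that \eqref{cond} holds on $(0,1-Ld)$ and on $(1+Ld,\infty)$.

\medskip
\emph{Step 2: the shape of $F$.} By Lemma~\ref{Llog}, $F$ is non-decreasing on $[0,\frac12]$ and non-increasing for $s\ge X$, the function $r^{3/2}F$ is non-increasing for $r\ge2$, and
\begin{equation}\label{decay}
F_s\ge\frac F{8N}\quad\text{on }[\tfrac12,1-Ld],\qquad F_s\le-\frac{c_0F}{5N}\quad\text{for }L\le s\le X .
\end{equation}
So the maximum of $F$ is attained in $|s|\le L$, and $\int_0^2Fr^{N-1}dr=O(d)\|F\|_\infty$. By Lemma~\ref{Llog} c), $F_s=\frac12(1-\overline W)F+o(1)\|F\|_\infty$ for $|s|\le L$. As in Lemma~\ref{LW}, it follows that
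\begin{equation}\label{FU}
F/F(1)=\overline U+o(1)\qquad\text{for }|s|\le L .
\end{equation}
From \eqref{bars} and \eqref{Wbar} we obtain
\[
\overline U\le\min\{1,2e^{-c_0|s|/8}\},\qquad\overline U\ge e^{2-e}>0.48\quad(0\le s\le2),\qquad\int_{-L}^1\overline U\,ds\le503 .
\]
For the last bound we used $\overline U\le1$ for $s\ge-100$ and $1-\overline W\ge1/201$ for $s\le-100$. Combining these bounds with \eqref{decay} and \eqref{FU} gives
\begin{equation}\label{env}
F\le3F(1)e^{-a|s|}\quad\text{on }[\tfrac12,1+dX],\qquad F\le CF(1)e^{-aX}(1+r)^{-3/2}\quad\text{elsewhere}.
\end{equation}

\emph{Step 3: invariance.} If $L$ is so large that $24Ne^{-aL}\le1$, Step 2 yields
\[
\int_0^{1+d}Fr^{N-1}dr\le505\,dF(1),\qquad\int_{1+d}^2Fr^{N-1}dr\ge0.4\,dF(1),\qquad\int_0^2Fr^{N-1}dr\ge\tfrac12dF(1).
\]
Since $0.4/505.4>c_0$, the second condition in \eqref{class} holds for $\mathcal T\sigma$. The third follows from \eqref{env}, and the first is the normalisation. Finally, $|p_1|+|Dp_1|\le C_d$ by \eqref{p1}, where $C_d$ does not depend on $\Lambda$ or $\kappa$. Lemma~\ref{Llog} b) and c) then bound $|(\mathcal T\sigma)'|$ by a constant of the same kind. We take $\Lambda$ larger than this constant.
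\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tprof}]
The map $\mathcal T:\cK\to\cK$ is continuous, by Lemma~\ref{Llog}, \eqref{mehler} and the uniform decay in \eqref{class}. Schauder's theorem gives a fixed point $U$. Let $W$ and $Z$ be the associated functions. Since $\cN U=-mr^{1-N}y/r$, the equations \eqref{prof} hold, with $a_1$ and $a_3$ equal to the normalising factors in Lemmas~\ref{LU} and~\ref{LW}. Smoothness follows from elliptic regularity, and the decay of $U$ and $W$ has been shown. By \eqref{mehler}, with constants now depending on $d$ and $\kappa$,
\[
|\nabla Z|\le C\int_0^\infty e^{-t/2}(1+e^{-t/2}r)^{-5/2}dt\le\frac C{1+r}.\qedhere
\]
\end{proof}

\section{Finite-time blow-up in a bounded domain}\label{s6}

The scheme of this section is a familiar one. Finite-codimensional stability and truncation of self-similar profiles are used for Keller--Segel systems in \cite{CZ,LZ}, and the splitting into inner and outer problems in \cite{DDDMW}. We give the details needed for \eqref{sys}.

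With the constants of Theorem~\ref{Tprof}, choose
\[
d_1=d_3=d,\qquad\eps_3=\kappa,\qquad\chi_1=\kappa/4,\qquad\chi_{31}=\xi,\qquad\alpha_1=a_1,\qquad l=a_3 .
\]
We take $x_0=0$ and $u_{20}=0$, so that $u_2=v_2=0$, and we omit the superscript $\eps$. For $\Theta=(u_1,u_3,z)$ with $z=\kappa v_3$, system \eqref{sys} reads $\cH\Theta=\cQ_\Omega(\Theta)+\cE(\Theta)$, where
\begin{align*}
\cH\Theta&=\big(\partial_tu_1-d\Delta u_1,\ \partial_tu_3-d\Delta u_3,\ \partial_tz-\kappa^{-1}\Delta z-u_3\big),\\
\cQ_\Omega(\Theta)&=\big(\tfrac14\di(u_1\nabla z)-a_1u_1^2,\ -\xi\di(u_3\cN_\Omega u_1)-a_3u_3^2,\ 0\big),\\
\cE(\Theta)&=\big(a_1u_1-m_1H(u_1)u_3,\ (\gamma_1m_1H(u_1)-k)u_3,\ -\mu_3z/\kappa\big).
\end{align*}
Here $\cN_\Omega=\nabla A_1^{-1}$ and $H(u)=u/(\eta_1+|u|)$. Let $\cQ$ be the quadratic map on $\R^N$ obtained by replacing $\cN_\Omega$ with $\cN$. For $0<T\le1$, $\tau=T-t$ and $y=x/\sqrt\tau$, set
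\[
\Theta_*=(u_1^*,u_3^*,z^*)=\big(\tau^{-1}U(y),\ \tau^{-1}W(y),\ Z(y)-c_*\log\tau\big).
\]
By \eqref{prof}, $\cH\Theta_*=\cQ(\Theta_*)$ on $\R^N\times[0,T)$. Let $\cB=\cQ'(\Theta_*)$ be the linearisation. Constants in this section do not depend on $T$.

\subsection{The linearised problem}

Let $q=3N/4$ and $|\phi|_\tau=\|\phi\|_\infty+\tau^{-2/3}\|\phi\|_q$, on $\Omega$ or on $\R^N$. Splitting the kernel $|x|^{1-N}$ at $|x|=\sqrt\tau$ and using \eqref{A4}, we get
\begin{equation}\label{crit}
\|\cN\phi\|_\infty+\|\cN_\Omega\phi\|_\infty\le C\tau^{1/2}|\phi|_\tau,\qquad|u_i^*|_\tau\le C\tau^{-1},\qquad\|\nabla z^*\|_\infty\le C\tau^{-1/2}.
\end{equation}
Let $\delta\in(0,\frac1{12})$. For perturbations $\Theta=(\phi_1,\phi_3,\psi)$ and sources $\cF=(\di G_1+b_1,\di G_3+b_3,b_0)$, all continuous in time, define
\begin{align*}
\|\Theta\|&=\sup_{0\le t<T}\Big(\tau^{1-\delta}\sum_i|\phi_i|_\tau+\tau^{\frac12-\delta}\|\nabla\psi\|_\infty+T^{-\delta}\|\psi\|_\infty\Big),\\
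\|\cF\|_*&=\sup_{0\le t<T}\Big(\sum_i\big(\tau^{\frac32-\delta}|G_i|_\tau+\tau^{2-\delta}|b_i|_\tau\big)+\tau^{1-\delta}\|b_0\|_\infty\Big),
\end{align*}
where $i\in\{1,3\}$. By \eqref{crit}, $\|\cB\Theta\|_*\le C\|\Theta\|$. Let $\cH_\Omega^{-1}\cF$ be the mild solution of $\cH\Theta=\cF$ in $\Omega$ with no-flux conditions and zero initial data. We have $\int_0^t(t-s)^{-\alpha}(T-s)^{-\beta}ds\le C\tau^{1-\alpha-\beta}$ for $0\le\alpha<1<\alpha+\beta$. So \eqref{A2} gives
\begin{equation}\label{free}
\|\cH_\Omega^{-1}\cF\|\le C\|\cF\|_* .
\end{equation}

\begin{lemma}\label{Llin}
There are $\delta\in(0,\frac1{12})$ and a finite-dimensional space $E\subset C_c^\infty(\R^N)^3$ with the following property. Let $\cF$ be a source on $\R^N$ with $b_0=0$ and with $G_i,b_i$ taking values in $C_0\cap L^q$. Then $(\cH-\cB)\Theta=\cF$ has a mild solution on $\R^N\times[0,T)$ that depends linearly on $\cF$ and satisfies $\|\Theta\|\le C\|\cF\|_*$ and $\Theta(\sqrt T\,\cdot,0)\in E$.
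\end{lemma}

\begin{proof}
By scaling we may assume $T=1$. Let $\mathcal Y$ be the uniform closure of $\{\nabla\psi:\psi\in C_c^\infty\}$, and let $\mathcal X=(C_0\cap L^q)^2\times\mathcal Y$. On $[0,\frac34]$ the problem for $(\phi_1,\phi_3,\nabla\psi)$ is a linear Volterra equation in $\mathcal X$ with a weakly singular kernel, so it is well posed. At the times $t_n=1-4^{-n}$ put
\[
\Xi_n=\big(4^{-n}\phi_1,\ 4^{-n}\phi_3,\ 2^{-n}\nabla\psi\big)(2^{-n}\,\cdot\,,t_n)\in\mathcal X .
\]
By self-similarity, $\Xi_{n+1}=\cM\Xi_n+\Upsilon_n$, where $\cM$ is a fixed bounded operator and $\|\Upsilon_n\|\le C4^{-\delta n}\|\cF\|_*$. The rescaled solution on $[t_n,t_{n+1}]$ is bounded by $C(\|\Xi_n\|+4^{-\delta n}\|\cF\|_*)$.

Let $\cM_0$ be the operator obtained when $\cB=0$. The heat flow is contractive in $L^\infty$ and $L^q$, and $N/q=4/3$. Hence $\|\cM_0^n\|\le C4^{-n/3}$. We claim that $\cM-\cM_0$ is compact. The source $\cB\Theta$ consists of the products
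\[
\phi_1\nabla z^*,\qquad\phi_3\,\cN u_1^*,\qquad u_1^*\nabla\psi,\qquad u_3^*\,\cN\phi_1,\qquad u_i^*\phi_i .
\]
All the starred factors tend to zero at infinity, and $u_i^*\in L^q$. So, up to an error of arbitrarily small operator norm, the source is bounded and supported in a fixed ball. The corresponding Duhamel integrals for $\phi_i$ and $\nabla\psi$ are uniformly H\"older continuous and have uniform Gaussian tails. The claim follows from the Arzel\`a--Ascoli theorem.

Thus the spectrum of $\cM$ outside the disc of radius $4^{-1/3}$ consists of isolated eigenvalues of finite multiplicity. Choose $\delta\in(0,\frac1{12})$ so that none of them has modulus $4^{-\delta}$. Let $\Pi$ be the spectral projection for those of larger modulus; it has finite rank. Smooth compactly supported data are dense in $\mathcal X$, so $\Pi$ maps some finite-dimensional space $E$ of such data bijectively onto $\Pi\mathcal X$. Choose the initial value in $E$ with
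\[
\Pi\Xi_0=-\sum_{n\ge0}\cM^{-n-1}\Pi\Upsilon_n .
\]
Then
\[
\Pi\Xi_n=-\sum_{j\ge n}\cM^{n-j-1}\Pi\Upsilon_j,\qquad(I-\Pi)\Xi_n=\cM^n(I-\Pi)\Xi_0+\sum_{j<n}\cM^{n-j-1}(I-\Pi)\Upsilon_j .
\]
The spectral gap gives $\|\Xi_n\|\le C4^{-\delta n}\|\cF\|_*$. Finally $\|\psi(t)\|_\infty\le\|\psi(0)\|_\infty+\int_0^1\|\phi_3\|_\infty\,dt\le C\|\cF\|_*$.
\end{proof}

\subsection{Gluing}

Fix $r_0>0$ and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{2r_0}$. Multiplication by $\zeta$ is bounded for $\|\cdot\|$. We need two estimates which improve \eqref{crit} by a power of $\tau$.

First, $u_i^*\le C\tau^{-1/4}|x|^{-3/2}$, $|\nabla z^*|\le C/|x|$, and $|z^*|\le C(1+|\log\tau|)$ on $\Omega$. With \eqref{A4}, this gives on $\Omega\setminus B_{r_0}$
\begin{equation}\label{outer}
|u_i^*|_\tau\le C\tau^{-11/12},\qquad|z^*|+|\nabla z^*|+|\cN u_1^*|+|\cN_\Omega(\zeta u_1^*)|\le C\tau^{-1/4}.
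\end{equation}
Second, if $\phi$ on $\Omega$ and $\widetilde\phi$ on $\R^N$ agree on $B_{2r_0}$, then
\begin{equation}\label{inner}
\|\cN_\Omega\phi-\cN\widetilde\phi\|_{L^\infty(B_{r_0})}\le C\big(\|\phi\|_q+\|\widetilde\phi\|_q\big)\le C\tau^{\frac12+\frac16}\big(|\phi|_\tau+|\widetilde\phi|_\tau\big).
\end{equation}
Indeed, on $B_{2r_0}$ the difference is a gradient field whose $L^q$ norm is at most $C(\|\phi\|_q+\|\widetilde\phi\|_q)$. Its divergence is $\mu_1A_1^{-1}\phi$, which is bounded by $C\|\phi\|_q$ since $q>N/2$. So \eqref{inner} follows from the interior gradient estimate for Poisson's equation.

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\Theta^{\rm out}$ be a perturbation on $\Omega$ with $\|\Theta^{\rm out}\|\le1$. Let $\Theta^{\rm in}$ be the solution from Lemma~\ref{Llin} of
\[
(\cH-\cB)\Theta^{\rm in}=\cB(\zeta\Theta^{\rm out})\quad\text{on }\R^N .
\]
It is linear in $\Theta^{\rm out}$, and $\|\Theta^{\rm in}\|\le C\|\Theta^{\rm out}\|$. Put $\Theta'=\Theta^{\rm out}+\zeta\Theta^{\rm in}$ and $\Theta=\zeta\Theta_*+\Theta'$. Then $\Theta$ solves $\cH\Theta=\cQ_\Omega(\Theta)+\cE(\Theta)$ with no-flux conditions provided that
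\begin{equation}\label{fix}
\Theta^{\rm out}=\cH_\Omega^{-1}\big(\cR_0+\cR_1+\cQ_\Omega(\Theta')+\cE(\Theta)\big),
\end{equation}
where
\begin{align*}
\cR_0&=\cQ_\Omega(\zeta\Theta_*)-\zeta\cQ(\Theta_*)-[\cH,\zeta]\Theta_*,\\
\cR_1&=\cQ_\Omega'(\zeta\Theta_*)\Theta'-\zeta\cB(\Theta^{\rm in}+\zeta\Theta^{\rm out})-[\cH,\zeta]\Theta^{\rm in}.
\end{align*}
We write these terms as sources by means of $\zeta\di G=\di(\zeta G)-G\cdot\nabla\zeta$. For the commutator we use $[\Delta,\zeta]\phi=2\di(\phi\nabla\zeta)-\phi\Delta\zeta$ in the first two components, and $[\Delta,\zeta]\psi=2\nabla\zeta\cdot\nabla\psi+\psi\Delta\zeta$ in the third.

\medskip
\emph{The terms $\cR_0$ and $\cR_1$.} On $B_{r_0}$ the commutators vanish. All other terms cancel there, except for the differences between $\cN_\Omega$ and $\cN$, which gain a factor $\tau^{1/6}$ by \eqref{inner}. On $\Omega\setminus B_{r_0}$, each term other than $[\cH,\zeta]\Theta^{\rm in}$ contains one of the factors in \eqref{outer}, and so gains at least $\tau^{1/12}$ over \eqref{crit}. Directly from the definitions, $\|[\cH,\zeta]\Theta^{\rm in}\|_*\le CT^{1/2}\|\Theta^{\rm in}\|$. Therefore
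\[
\|\cR_0\|_*\le CT^{\frac1{12}-\delta},\qquad\|\cR_1\|_*\le CT^{\frac1{12}}\|\Theta^{\rm out}\| .
\]
Here $\cR_0$ does not depend on $\Theta^{\rm out}$, and $\cR_1$ is linear in it.

\medskip
\emph{The term $\cQ_\Omega(\Theta')$.} By \eqref{crit}, its norm and its Lipschitz constant on the unit ball are at most $CT^\delta$.

\medskip
\emph{The term $\cE(\Theta)$.} Since $|H|\le1$, we have $\|\cE(\Theta)\|_*\le CT^{1/2}$. The same bound holds for its Lipschitz constant, except for the part $\widetilde u_3(H(u_1)-H(\widetilde u_1))$ that arises from two elements of the unit ball. Let $R\ge1$. Where $|y|\ge R$, we have $\tau|\widetilde u_3|\le C(R^{-3/2}+T^\delta)$, and $H$ is Lipschitz. Where $|y|\le R$ and $T$ is small, both $u_1$ and $\widetilde u_1$ are at least $c_R/\tau$, so $H'\le C_R\tau^2$ between them. Choosing first $R$ large and then $T$ small, we obtain
\[
\big|\widetilde u_3\big(H(u_1)-H(\widetilde u_1)\big)\big|\le o(1)\,\tau^{-1}|u_1-\widetilde u_1|\qquad\text{as }T\to0 .
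\]
Hence the Lipschitz constant of $\cE$ also tends to zero.

\medskip
By \eqref{free}, the right-hand side of \eqref{fix} is a contraction of the unit ball for small $T$. This gives a mild solution $\Theta$ on $[0,T)$. Its initial value $\zeta(\Theta_*+\Theta^{\rm in})(0)$ is smooth and compactly supported in $\Omega$. The density components of $\Theta^{\rm in}(0)$ are supported in $B_{C\sqrt T}$ and bounded by $CT^{\delta-1}$, while $u_i^*(0)\ge c/T$ on that ball. So the initial densities are non-negative for small $T$. Adding $Ce^{-\mu_3t/\kappa}$ to $z$ preserves the equations and makes $z(0)\ge0$. Thus Assumption~\ref{ass} holds. By uniqueness of locally bounded mild solutions, $\Theta$ is the non-negative classical solution of \eqref{sys} with these data. Finally, $\tau\|u_i-\zeta u_i^*\|_\infty\le C\tau^\delta$, which gives the stated asymptotics.
\end{proof}

\section{Further comments}\label{s7}

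Second derivatives of the signals are controlled as well. Since $\eps_j\partial_t\rho_j+A_j\rho_j=-\eps_jh_j^\eps$ and $\rho_j(0)=0$, the maximal regularity estimate \cite[Lemma 4.4]{RTY} gives $\|\Delta\rho_j\|_{L^q(Q_T)}\le C_q\eps_j\|h_j^\eps\|_{L^q(Q_T)}$ for $1<q<\infty$. By \eqref{vdiff},
\[
\|v^\eps-v-\ell\|_{L^q(0,T;W^{2,q}(\Omega))}\le C_{q,T}\big(\eps+\|u^\eps-u\|_{L^q(Q_T)}\big).
\]

Some questions are not settled here. The threshold $\eps_0$ in Theorem~\ref{T1} depends on the size $M$ of the data. Theorem~\ref{T4} shows that a threshold is needed for $N\ge3$, but we do not know whether it can be chosen independently of $M$. Our blow-up solutions have $\eps_1=\eps_2=0$ and a large ratio $\eps_3d_3/\lambda_3$, and we make no claim for the fully parabolic system. We have also not determined the number of unstable directions of the profile.

\appendix
\section{Neumann heat semigroup}

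The Neumann heat kernel $K(t,x,y)$ of a smooth bounded domain is symmetric and non-negative, and $\int_\Omega K\,dy=1$. For all $t>0$,
\begin{equation}\label{A1}
K\le C(1+t^{-N/2}),\qquad|\nabla_xK|\le Ct^{-\frac{N+1}2}e^{-|x-y|^2/(Ct)} .
\end{equation}
For $t\le1$ see \cite{EI}. For $t\ge1$ the bounds follow from the exponential convergence of $K$ to $1/|\Omega|$. We set $e^{t\Delta}\di G=-\int_\Omega\nabla_yK\cdot G\,dy$. Then $e^{t\Delta}$ is a contraction on every $L^q(\Omega)$, and Young's inequality gives, for $1\le q\le r\le\infty$,
\begin{equation}\label{A2}
\|\nabla e^{t\Delta}\phi\|_r\le Ct^{-\frac12-\frac N2(\frac1q-\frac1r)}\|\phi\|_q,\qquad\|e^{t\Delta}\di G\|_r\le Ct^{-\frac12-\frac N2(\frac1q-\frac1r)}\|G\|_q .
\end{equation}
From $A_j^{-1}=\int_0^\infty e^{-\mu_js}e^{\lambda_js\Delta}\,ds$ we obtain, for $1\le q\le\infty$ and $p>N$,
\begin{equation}\label{A3}
\|A_j^{-1}\phi\|_{W^{1,q}}\le C\|\phi\|_q,\qquad\|A_j^{-1}\di G\|_q\le C\|G\|_q,\qquad\|A_j^{-1}\phi\|_{W^{1,\infty}}\le C\|\phi\|_p,
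\end{equation}
and, for $N\ge2$,
\begin{equation}\label{A4}
|\nabla A_j^{-1}\phi(x)|\le C\int_\Omega|x-y|^{1-N}|\phi(y)|\,dy .
\end{equation}

\end{document}
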